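\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\e{\varepsilon}
\def\dv{\operatorname{div}}

\begin{document}
\title[Nonstationary Stokes system]{Green tensors of nonstationary Stokes systems in bounded and exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pointwise bounds for the Green tensor of the nonstationary Stokes system with the no-slip condition in bounded and exterior domains of $\bR^d$, $d\ge2$.
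For $C^1$ domains, and for Lipschitz domains when $d\le 3$, the bound $|\Gamma(x,y,t)|\le C(|x-y|+\sqrt t)^{-d}$ holds if and only if harmonic functions with zero Neumann data satisfy a local Lipschitz estimate.
When the boundary is $C^{1,\rm Dini}$ we also bound the derivatives and the pressure, and we allow coefficients of Dini mean oscillation.
For the classical system in an exterior domain the bounds on the Green tensor are global in time, also in the plane. They give the decay $(1+|x|+\sqrt t)^{-d}$ for small Navier--Stokes flows.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the initial-boundary value problem
\begin{equation}\label{IBVP}
\left\{
\begin{aligned}
\partial_tu-\cL u+\nabla p=0,\quad \dv u=0&\quad\text{in }\Omega\times(0,\infty),\\
u=0&\quad\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=Pf&\quad\text{in }\Omega.
\end{aligned}\right.
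\end{equation}
Here $P$ is the Helmholtz projection and $\cL u=\dv(aDu)$ is strongly elliptic. The main case is $\cL=\Delta$.
The \emph{Green tensor} is the matrix $\Gamma$ for which
$$
u(x,t)=\int_\Omega\Gamma(x,y,t)f(y)\,dy .
$$
For $\Omega=\bR^d$ and $\cL=\Delta$ it is Oseen's tensor, and
\begin{equation}\label{Oseen}
|\Gamma(x,y,t)|\le C(|x-y|+\sqrt t)^{-d}.
\end{equation}
The decay is only algebraic because the pressure acts instantly at a distance. We ask in which domains \eqref{Oseen} remains true.

In the half space the answer comes from explicit formulas.
Solonnikov \cite{Sol} estimated a kernel that represents solutions with solenoidal data.
Maekawa, Miura and Prange \cite{MMP} estimated resolvent kernels.
Pointwise bounds for the full Green tensor, its derivatives and its pressure were proved by Kang, Lai, Lai and Tsai \cite{KLLT}.

For curved boundaries the theory consists mainly of estimates in norm.
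In exterior domains there are the $L^p$--$L^q$ estimates of \cite{Iw,MS,DS} and the large time $L^\infty$ estimates of \cite{Abe}.
Analyticity on bounded solenoidal fields was proved by Abe, Giga and Hieber \cite{AG,AGH}. Geng and Shen \cite{GS} extended it to $C^1$ domains and planar Lipschitz domains, and Shen \cite{Sh} to Lipschitz domains in $\bR^3$.
See \cite{BrG,BiG} for other endpoint spaces.
For rough coefficients, decay estimates in averaged form were studied by Tolksdorf \cite{To} and Haardt \cite{Ha}.
We know of no proof of \eqref{Oseen} for general bounded or exterior domains, even with smooth boundary and $\cL=\Delta$.

We show that \eqref{Oseen} holds exactly when the Neumann problem for Laplace's equation has a local Lipschitz estimate (Theorem \ref{M1}).
So \eqref{Oseen} is true in bounded and exterior $C^{1,\rm Dini}$ domains of every dimension and in bounded convex domains with $d\le3$. It is false in some $C^1$ domains.
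In $C^{1,\rm Dini}$ domains we also estimate $D_x\Gamma$, $D_y\Gamma$, $D_yD_x\Gamma$ and the pressure (Theorem \ref{M2}).
As an application, small Navier--Stokes flows around an obstacle are $O((1+|x|+\sqrt t)^{-d})$ for every $d\ge2$ (Corollary \ref{C2}).

The method comes from the construction of the stationary Green function for the pressure by Choi and Dong \cite{CD}, which builds on Hofmann and Kim \cite{HK}.
They take the part of an approximated Green function that lies away from the pole and use it as data for the adjoint system. An $L^\infty$ estimate for the adjoint pressure at the pole then bounds the energy of that part.
We apply this duality to the resolvent system $\zeta w-\cL w+\nabla p=0$.
For this we need an $L^\infty$ estimate that is uniform in $\zeta$, on balls much larger than the viscous length $\e=|\zeta|^{-1/2}$.
On such balls $\zeta w$ is close to $-\nabla p$, so the task is in effect a Lipschitz estimate for the pressure.
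We show that at each scale $r\ge\e$ the velocity is within $(\e/r)^\sigma$ of a potential flow, and we sum these errors over the scales.
Below the scale $\e$ the stationary theory applies, in particular the gradient and pressure estimates of \cite{CD}.

Several ideas in this scheme are borrowed. Inheriting large-scale regularity from a limit problem is the method of Avellaneda and Lin \cite{AL} and of Armstrong and Smart \cite{AS}. Shen \cite{ShD} used it for Darcy's law.
Our summation follows Wang's proof of the Schauder estimates \cite{Wa}.
The Neumann problem for the pressure is already central in \cite{AG,AGH,GS}.

Section \ref{S2} fixes the notation and Section \ref{S3} states the results.
Section \ref{S4} proves the uniform local estimates, and Section \ref{S5} carries out the duality argument.
The theorems are proved in Section \ref{S6} and the corollaries in Section \ref{S7}.
The appendix contains the estimates at small scales.

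\section{Preliminaries}\label{S2}

\subsection{Notation}
Throughout, $\Omega\subset\bR^d$, $d\ge2$, is a connected open set whose boundary is nonempty, compact and Lipschitz. Thus $\Omega$ is bounded or exterior.
After a dilation, $\partial\Omega\subset B_1$, where $B_r=B_r(0)$. We put
$$
\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega_r(x)=\Omega\cap B_r(x).
$$
The mean of $g$ over $E$ is $(g)_E$, and
$$
[g]_{s,E}=(|g|^s)_E^{1/s},\qquad [g]_E=[g]_{2,E},\qquad \|g\|_s=\|g\|_{L^s(\Omega)}.
$$
We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $\Omega$, the coefficients and the number of time derivatives.
Any two points of $\Omega$ are joined in $\Omega$ by a path of length comparable to their distance, and
\begin{equation}\label{strip}
|\{y\in\Omega_R(x):\delta(y)<b\}|\lesssim bR^{d-1},\qquad 0<b\le R.
\end{equation}

There are $M>0$ and a small $r_0>0$ such that each $z\in\partial\Omega$ is the origin of a Cartesian system in which, for $r\le r_0$,
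\begin{align*}
Q_r(z)&:=\Omega\cap\{|x'|<r,\ |x_d|<4(M+1)r\}\\
&\phantom{:}=\{|x'|<r,\ \psi(x')<x_d<4(M+1)r\},
\end{align*}
with $\psi(0)=0$ and $|\nabla\psi|\le M$. We call $Q_r(z)$ a \emph{boundary cell}.
An \emph{interior cell} is a ball $Q_r=B_r(x)\subset\Omega$, of any radius.
Every cell is star-shaped with respect to a ball of radius $r/2$.
Bogovski\u\i's solution of the divergence equation \cite[Ch.~III]{Ga} and the Sobolev inequality therefore give
\begin{equation}\label{Necas}
[p-(p)_{Q_r}]_{Q_r}\lesssim r[f]_{s_0,Q_r}+[F]_{Q_r}
\quad\text{if }\nabla p=f+\dv F,\qquad s_0=\tfrac{2d}{d+1}.
\end{equation}

A \emph{Dini function} is a function $\omega\ge0$ with $\int_0^1\omega(r)\,dr/r<\infty$ and $\omega(s)\approx\omega(r)$ for $r/2\le s\le r$.
The boundary is $C^{1,\rm Dini}$ if the moduli of continuity of the gradients $\nabla\psi$ are bounded by one Dini function.
A function $a$ on $\bR^d$ is \emph{VMO} if $\sup_x[a-(a)_{B_r(x)}]_{1,B_r(x)}\to0$ as $r\to0$. It has \emph{Dini mean oscillation} if this supremum is bounded by a Dini function.

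\subsection{Stokes system}
The coefficient $a(x)$, $x\in\bR^d$, is a real linear map on $d\times d$ matrices. It is measurable in $x$ and satisfies
$$
|a\xi|\le\lambda^{-1}|\xi|,\qquad a\xi:\xi\ge\lambda|\xi|^2
$$
for some $\lambda>0$ and all real $\xi$.
This covers $\dv(\mu(Du+Du^\top))$ with $\mu$ bounded and $\kappa=\inf\mu>0$, because one may subtract $\kappa\dv(Du^\top)=0$.
Objects attached to the transposed coefficient carry a star. All our hypotheses are invariant under transposition.

Let $V=\{u\in W^{1,2}_0(\Omega)^d:\dv u=0\}$, let $H$ be its closure in $L^2$, and let $P$ be the orthogonal projection onto $H$. Then $H^\perp$ consists of the gradients in $L^2$; see \cite[Ch.~III]{Ga}.
The Stokes operator $A$ in $H$ is defined by the form $\int aDu:D\bar\phi$ on $V$.

There is $\theta\in(\pi/2,\pi)$ such that, on $\Sigma=\{\zeta\ne0:|\arg\zeta|\le\theta\}$,
\begin{equation}\label{sector}
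|\zeta|b+\int\chi^2|Du|^2\lesssim\Big|\zeta b+\int\chi^2aDu:D\bar u\Big|
\end{equation}
for all $b\ge0$, real $\chi$ and complex $u$. \emph{We always write $\e=|\zeta|^{-1/2}$.}
For $\zeta\in\Sigma$ and $f,F\in L^2$ there is a unique $u=\cR_\zeta(f,F)\in V$, with a pressure in $L^2_{\rm loc}(\overline\Omega)$, such that $\zeta u-\cL u+\nabla p=f+\dv F$. It satisfies
\begin{equation}\label{energy}
\|u\|_\zeta:=\e^{-1}\|u\|_2+\|Du\|_2\lesssim\e\|f\|_2+\|F\|_2 .
\end{equation}
If $v=\cR^*_\zeta(g,G)$, then
\begin{equation}\label{dual}
\int_\Omega(u\cdot g-Du:G)=\int_\Omega(f\cdot v-F:Dv).
\end{equation}
The semigroup $S(t)=e^{-tA}P$ satisfies $\|A^mS(t)f\|_2\lesssim t^{-m}\|f\|_2$ for all $t>0$.

A \emph{$\zeta$-solution} in $\Omega\cap O$, with $O$ open, is a field $w\in W^{1,2}(\Omega\cap O)^d$ such that, for some $p\in L^2(\Omega\cap O)$,
$$
\zeta w-\cL w+\nabla p=0,\quad\dv w=0\ \text{ in }\Omega\cap O,\qquad w=0\ \text{ on }\partial\Omega\cap O.
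$$
In an interior cell, $w$ minus a constant is again a $\zeta$-solution, since constants are gradients.

\subsection{Green tensor}
\begin{definition}
A \emph{Green tensor} is a continuous matrix-valued function $\Gamma$ on $\overline\Omega\times\overline\Omega\times(0,\infty)$ such that $\Gamma(x,\cdot,t)\in L^2(\Omega)$ and
$$
S(t)f=\int_\Omega\Gamma(\cdot,y,t)f(y)\,dy\qquad\text{for all } f\in L^2(\Omega)^d .
$$
An associated \emph{pressure} is a function $\Pi$ such that $\partial_t\Gamma-\cL\Gamma+\nabla\Pi=0$ in the variable $x$, column by column.
\end{definition}
The tensor is unique, and $\Pi(\cdot,y,t)$ is unique up to a constant.

\section{Main results}\label{S3}

The following hypothesis guarantees that stationary solutions are H\"older continuous.

\begin{assumption}\label{A1}
One of the following holds:
(a) $d=2$;
(b) $d=3$ and $\cL=\Delta$;
(c) $\partial\Omega$ is $C^1$ and $a$ is VMO.
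\end{assumption}

We call $h\in W^{1,2}(Q_r)$ \emph{Neumann-harmonic} if $\int_{Q_r}\nabla h\cdot\nabla\varphi=0$ for every smooth $\varphi$ with compact support in the ball or cylinder that defines $Q_r$.

\begin{definition}
The domain $\Omega$ has \emph{property} (N) if there is $C$ such that
\begin{equation}\label{N}
\|\nabla h\|_{L^\infty(Q_{r/2})}\le C[\nabla h]_{Q_r}
\end{equation}
for every boundary cell $Q_r$ and every Neumann-harmonic $h$ in $Q_r$.
\end{definition}

In interior cells \eqref{N} always holds.
We set $T_*=\infty$ if $\Omega$ is bounded or $\cL=\Delta$, and $T_*=1$ otherwise.

\begin{theorem}\label{M1}
Under Assumption \ref{A1} the following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ has property {\rm(N)}.
\item[(ii)] The Green tensor exists, and $|\Gamma(x,y,t)|\le C|x-y|^{-d}$ for $x\ne y$ and $0<t\le1$.
\item[(iii)] The Green tensor exists, and for $m\ge0$, $x,y\in\Omega$ and $0<t\le T_*$,
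\begin{equation}\label{main1}
|\partial_t^m\Gamma(x,y,t)|\le C_mt^{-m}(|x-y|+\sqrt t)^{-d}.
\end{equation}
\end{enumerate}
If $\Omega$ is bounded, the right side of \eqref{main1} may be multiplied by $e^{-ct}$ for some $c>0$.
\end{theorem}

\begin{remark}\label{examples}
Domains with $C^{1,\rm Dini}$ boundary have property (N). After flattening, \eqref{N} is the local gradient estimate for the conormal problem with Dini continuous coefficients \cite{DLK}.
For bounded convex domains, \eqref{N} is the case $p=2$ of the theorem of Banerjee and Lewis \cite{BL}.

Property (N) fails at a reentrant edge. It also fails in some $C^1$ domains, as a classical conformal example shows.
Let $\Phi(z)=z/\log(i/z)$ on a small upper half disc. As $z\to0$, we have $\Phi'(z)\to0$ and $\arg\Phi'(z)\to0$.
So $\Phi$ is injective and its image has a $C^1$ boundary near $0$. The function $\operatorname{Re}\Phi^{-1}$ is Neumann-harmonic with unbounded gradient. For $d\ge3$, take locally a product with $\bR^{d-2}$.
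\end{remark}

\begin{remark}
One cannot improve \eqref{main1} for $m=0$ by a factor that tends to zero with $\sqrt t/|x-y|$.
Otherwise $Pf=\lim_{t\to0}S(t)f$ would vanish off the support of $f$. This is false when $f$ is supported in a small ball and $\int f\ne0$.
\end{remark}

For the derivative bounds we assume
\begin{equation}\tag{D}
\partial\Omega\text{ is }C^{1,\rm Dini}\text{ and }a\text{ has Dini mean oscillation}.
\end{equation}
This implies Assumption \ref{A1} and property (N). Put $\tau=\min\{\sqrt t,1\}$ and
$$
\rho_x=\min\{|x-y|+\sqrt t,\ \delta(x)+\tau\},\qquad
\rho_y=\min\{|x-y|+\sqrt t,\ \delta(y)+\tau\}.
$$

\begin{theorem}\label{M2}
Assume {\rm(D)}. For $i,j\in\{0,1\}$, $m\ge0$, $x,y\in\Omega$ and $0<t\le T_*$,
\begin{gather}
|D_y^jD_x^i\partial_t^m\Gamma(x,y,t)|\le C_mt^{-m}\rho_x^{-i}\rho_y^{-j}(|x-y|+\sqrt t)^{-d},\label{main2}\\
|\Gamma(x,y,t)|\le C\min\Big\{1,\frac{\delta(x)}\tau\Big\}\min\Big\{1,\frac{\delta(y)}\tau\Big\}(|x-y|+\sqrt t)^{-d}.\label{main3}
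\end{gather}
There is $c>0$ such that, for $0<t\le1$ and $x'\in\Omega$ with $|x-x'|\le c(|x-y|+\sqrt t)$,
\begin{equation}\label{main4}
|\Pi(x,y,t)-\Pi(x',y,t)|\le Ct^{-1}(|x-x'|+\sqrt t)(|x-y|+\sqrt t)^{-d}.
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
Let $0<t\le T_*$ and $f,F\in L^2(\Omega)$. Under Assumption \ref{A1} and property {\rm(N)},
$$
\|S(t)f\|_q\le C_{p,q}t^{-\frac d2(\frac1p-\frac1q)}\|f\|_p,\qquad1\le p<q\le\infty.
$$
Under {\rm(D)} we also have
$$
\|DS(t)f\|_1\le Ct^{-1/2}\|f\|_1,\qquad\|S(t)\dv F\|_\infty\le Ct^{-1/2}\|F\|_\infty .
$$
\end{corollary}

\begin{corollary}\label{C2}
Let $\Omega$ be an exterior domain with $C^{1,\rm Dini}$ boundary, $d\ge2$, and $\cL=\Delta$. There is $\eta>0$ with the following property. If $u_0\in V$ and
$$
M_0:=\|(1+|x|)^{d+1}(|u_0|+|Du_0|)\|_\infty\le\eta,
$$
then the Navier--Stokes equation
\begin{equation}\label{NS}
u(t)=S(t)u_0-\int_0^tS(t-s)\dv(u\otimes u)(s)\,ds
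\end{equation}
has a global solution with $|u(x,t)|\le CM_0(1+|x|+\sqrt t)^{-d}$.
\end{corollary}

Earlier work on spatial decay in exterior domains gives weighted norm estimates; see \cite{BJ,HM}.
Kozono \cite{Ko} showed that integrability in $x$ forces the net force on the obstacle to vanish, so a better spatial exponent is not to be expected.

\section{Preliminary results}\label{S4}

In this section $\zeta\in\Sigma$, $w$ is a $\zeta$-solution, and
$$
U=|w|+\e|Dw|.
$$
Dividing the system by $\zeta$ and renaming the pressure, we write it as
\begin{equation}\label{scaled}
w+\nabla p=\e\dv T,\qquad T=(\e\zeta)^{-1}aDw,\qquad|T|\lesssim U.
\end{equation}
The first four lemmas need no regularity of $a$.

\begin{lemma}\label{meyers}
There is $q_0>2$ such that $[U]_{q_0,Q_{3r/2}}\lesssim[U]_{Q_{2r}}$ whenever $w$ is a $\zeta$-solution in a cell $Q_{2r}$.
\end{lemma}

\begin{proof}
Let $Q=Q_{2\rho}$ be any cell in which $w$ is a $\zeta$-solution.
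Put $\tilde w=w-(w)_Q$ if $Q$ is an interior cell, and $\tilde w=w$ otherwise.
Then $\tilde w$ solves \eqref{scaled} with a pressure of mean zero in $Q$. By \eqref{Necas},
$$
[p]_Q\lesssim\rho[\tilde w]_{s_0,Q}+\e[U]_Q.
$$
Test with $\chi^2\overline{\tilde w}$, where $\chi$ is a cutoff equal to $1$ on $Q_\rho$. By \eqref{sector},
$$
[\tilde w]_{Q_\rho}^2+\e^2[Dw]^2_{Q_\rho}\lesssim\rho^{-1}[\tilde w]_Q\big(\rho[\tilde w]_{s_0,Q}+\e[U]_Q\big).
$$
The Sobolev--Poincar\'e inequality gives $\e\rho^{-1}[\tilde w]_Q\lesssim[U]_{s_0,Q}$. Also $|(w)_Q|\le[U]_{s_0,Q}$. Hence
$$
[U]_{Q_\rho}^2\lesssim[U]_Q[U]_{s_0,Q}.
$$
Extend $U$ by zero outside $\Omega$. It follows that for a fixed $\Lambda>1$ and every $\kappa>0$,
$$
[U]_B^2\le\kappa[U]_{\Lambda B}^2+C_\kappa[U]^2_{s_0,\Lambda B}
$$
for all balls $B$ such that $\Lambda B$ lies in the ball or cylinder defining $Q_{2r}$.
Since $s_0<2$, the claim follows from the Gehring--Giaquinta--Modica lemma \cite[Ch.~V]{Gi} and a covering argument.
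\end{proof}

Away from the boundary, viscosity carries only a small part of the energy.

\begin{lemma}\label{gain}
If $w$ is a $\zeta$-solution in an interior cell $Q_r$, then
$$\e[Dw]_{Q_{r/2}}\lesssim(\e/r)^{1/4}[U]_{Q_r}.$$
\end{lemma}

\begin{proof}
By scaling we may assume that $Q_r=B_1$ and $[U]_{B_1}=1$. We may also assume that $\rho:=\sqrt\e\le1/16$.
Let $J$ be mollification at scale $\rho$. Put $v=w-Jw$ and $\pi=p-Jp$, so that
$$
v+\nabla\pi=\e\dv(T-JT),\qquad\dv v=0\qquad\text{in }B_{7/8}.
$$
Applying \eqref{Necas} in balls of radius $2\rho$ and summing, we get $\|\pi\|_{L^2(B_{3/4})}\lesssim\rho+\e$.
Test with $\chi^2\bar v$, where $\chi\in C_0^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. This gives
\begin{align*}
\int\chi^2|v|^2+\zeta^{-1}\int\chi^2aDw:D\bar w
&=\e\int\chi^2\,T:DJ\bar w-\e\int\chi^2\dv(JT)\cdot\bar v\\
&\quad-\e\int T:(\bar v\otimes\nabla\chi^2)+\int\pi\,\nabla\chi^2\cdot\bar v .
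\end{align*}
The first two terms on the right are $O(\e/\rho)$ and the last two are $O(\rho)$.
By \eqref{sector}, $\e^2\int\chi^2|Dw|^2\lesssim\sqrt\e$.
\end{proof}

\begin{lemma}\label{approx}
There is $\sigma>0$ with the following property. If $w$ is a $\zeta$-solution in a cell $Q_{2r}$ and $\e\le r$, then there is a Neumann-harmonic $h$ in $Q_r$ such that $[\nabla h]_{Q_r}\le[w]_{Q_r}$ and
\begin{equation}\label{app}
[w-\nabla h]_{Q_r}+\e[Dw]_{Q_r}\lesssim(\e/r)^\sigma[U]_{Q_{2r}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla h$ be the orthogonal projection of $w$ onto the gradients in $L^2(Q_r)$.
Since $w$ is solenoidal and vanishes on $\partial\Omega$, the function $h$ is Neumann-harmonic.
To bound $w-\nabla h$, it is enough to find any gradient that is close to $w$.

Scale so that $r=1$ and $[U]_{Q_2}=1$. We may assume that $\e$ is small. Put
$$
b=\e^{1/2},\qquad\rho=\e^{15/16}.
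$$
Lemma \ref{meyers} and \eqref{strip} give
\begin{equation}\label{near}
\|U\|_{L^2(Q_{3/2}\cap\{\delta<2b\})}\lesssim b^{1/2-1/q_0}.
\end{equation}
Cover $Q_{3/2}\cap\{\delta\ge b/2\}$ by balls of radius $b/8$ whose doubles lie in $Q_2$ and have bounded overlap. Lemma \ref{gain} gives
\begin{equation}\label{far}
\e\|Dw\|_{L^2(Q_{3/2}\cap\{\delta\ge b/2\})}\lesssim(\e/b)^{1/4}=\e^{1/8}.
\end{equation}
These two estimates bound the second term in \eqref{app}.

Let $J$ be mollification at scale $\rho$, and put $g^\sharp(x)=(Jg)(x+(M+2)\rho e_d)$.
For $x\in Q_1$ this involves only values of $g$ in $Q_{3/2}$. So \eqref{scaled} gives
$$
\|w^\sharp+\nabla p^\sharp\|_{L^2(Q_1)}=\e\|\dv T^\sharp\|_{L^2(Q_1)}\lesssim\e/\rho=\e^{1/16}.
$$
Since $\rho\ll b$, we may estimate $w-w^\sharp$ by \eqref{near} on $\{\delta<b\}$ and by \eqref{far} on $\{\delta\ge b\}$. We get
$$
\|w-w^\sharp\|_{L^2(Q_1)}\lesssim b^{1/2-1/q_0}+(\rho/\e)\,\e^{1/8}=b^{1/2-1/q_0}+\e^{1/16}.
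$$
As $\|w-\nabla h\|_{L^2(Q_1)}\le\|w+\nabla p^\sharp\|_{L^2(Q_1)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{large}
Let $w$ be a $\zeta$-solution in a cell $Q_R$, and let $\e\le r\le R$. If $Q_R$ is a boundary cell, assume {\rm(N)}. Then
$$
[U]_{Q_r}\lesssim[U]_{Q_R}.
$$
If $Q_R$ is an interior cell, then also $[Dw]_{Q_\e}\lesssim R^{-1}[U]_{Q_R}$.
\end{lemma}

\begin{proof}
Put $r_k=2^{-k}R$, $E_k=[U]_{Q_{r_k}}$ and $\eta_k=(\e/r_k)^\sigma$, and let $r_n\ge\e$.
For $1\le k\le n$, Lemma \ref{approx} gives $h_k$ in $Q_{r_k}$ with error $e_k\lesssim\eta_kE_{k-1}$ in \eqref{app}.
The difference $h_k-h_{k-1}$ is Neumann-harmonic in $Q_{r_k}$. So by \eqref{N},
$$
\|\nabla h_1\|_{L^\infty(Q_{r_2})}\lesssim E_0,\qquad
\|\nabla h_k-\nabla h_{k-1}\|_{L^\infty(Q_{r_{k+1}})}\lesssim e_k+e_{k-1}.
$$
Adding these inequalities, we obtain
\begin{equation}\label{gronwall}
E_{n+1}\lesssim\|\nabla h_n\|_{L^\infty(Q_{r_{n+1}})}+e_n\lesssim E_0+\sum_{k=1}^n\eta_kE_{k-1}.
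\end{equation}
Since $E_1\lesssim E_0$ and $\sum_{k\le n}\eta_k\lesssim1$, the discrete Gronwall inequality gives $E_{n+1}\lesssim E_0$. This proves the first claim.

In an interior cell, put
$$
\tilde E_k=r_k^{-1}\inf_{c}\,\big[|w-c|+\e|Dw|\big]_{Q_{r_k}} ,
$$
where $c$ runs over constant vectors.
Lemma \ref{approx}, applied to $w-c$, gives $e_k\lesssim\eta_kr_k\tilde E_{k-1}$. The interior estimates for harmonic functions give
$$
\|D^2h_1\|_{L^\infty(Q_{r_2})}\lesssim\tilde E_0,\qquad
\|D^2(h_k-h_{k-1})\|_{L^\infty(Q_{r_{k+1}})}\lesssim(e_k+e_{k-1})/r_k.
$$
Also $\tilde E_{n+1}\lesssim\|D^2h_n\|_{L^\infty(Q_{r_{n+1}})}+e_n/r_n$. Thus \eqref{gronwall} holds for $\tilde E_k$.
Stopping at $r_n\approx\e$, we get $[Dw]_{Q_\e}\lesssim\tilde E_0\le R^{-1}[U]_{Q_R}$.
\end{proof}

From here until the end of Section \ref{S5} we suppose that Assumption \ref{A1} and property (N) hold, and that
\begin{equation}\label{range}
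\e\le1\qquad\text{or}\qquad\cL=\Delta.
\end{equation}

\begin{lemma}\label{interior}
Let $w$ be a $\zeta$-solution in a ball $B_R(x)$, with no boundary condition imposed. Put $N=[|w|+\min\{\e,R\}|Dw|]_{B_R(x)}$. Then $|w(x)|\lesssim N$.
If $a$ has Dini mean oscillation, then also $|Dw(x)|\lesssim N/R$.
\end{lemma}

\begin{proof}
Let $r=\min\{\e,R\}$. By Lemma \ref{large}, or trivially if $r=R$,
$$
[|w|+r|Dw|]_{B_r(x)}\lesssim N,\qquad[Dw]_{B_r(x)}\lesssim N/R.
$$
Apply Lemma \ref{small} in $B_r(x)$ to $w$ and to $w-(w)_{B_r(x)}$. If $r>1$, then $\cL=\Delta$, and we dilate first.
\end{proof}

The next lemma handles scales larger than an obstacle.

\begin{lemma}\label{obstacle}
Let $\Omega$ be exterior and $R\ge8$. Let $w$ be a $\zeta$-solution in $\Omega\cap B_R$, extended by zero to $B_R$. Put $\ell=\min\{\e,R\}$ and $N=[|w|+\ell|Dw|]_{B_R}$. Then
\begin{equation}\label{obs}
[|w|+\min\{\e,r\}|Dw|]_{B_r}\lesssim N,\qquad2\le r\le R/2.
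\end{equation}
\end{lemma}

\begin{proof}
In this proof, norms are taken over $B_R$.
Let $w_0$ be the $\zeta$-solution in the full ball $B_R$ that agrees with $w$ on $\partial B_R$, and put $e=w-w_0$.
By \eqref{sector}, $\|e\|_\zeta\lesssim\|w\|_\zeta$. By the definition of $\|\cdot\|_\zeta$ or by Poincar\'e's inequality, $\|e\|_2\lesssim\ell\|e\|_\zeta$.
Hence $[|w_0|+\ell|Dw_0|]_{B_R}\lesssim N$.

If $\e\le1$, Lemma \ref{large} shows that $w_0$ satisfies \eqref{obs}. If $\e>1$, then $\cL=\Delta$, and Lemma \ref{interior} gives the stronger bound
\begin{equation}\label{w0}
|w_0|+R|Dw_0|\lesssim N\quad\text{in }B_{R/2}.
\end{equation}
It remains to prove \eqref{obs} for $e$.

Let $z\in W^{1,2}_0(B_R)^d$ be any solenoidal field with $z=w_0$ in $B_1$.
Then $e+z$ vanishes outside $\Omega$, so it is an admissible test field for both $w$ and $w_0$. Subtracting the two equations and using \eqref{sector}, we get
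$$
\|e\|_\zeta\lesssim\|z\|_\zeta.
$$
Cut off $w_0$ in $B_2\setminus\overline{B_1}$ and correct the divergence in that annulus. This gives a field $z$ with $\|z\|_\zeta\lesssim(1+\e^{-1})N$.
If $\e\le4$, then $\|e\|_2+\e\|De\|_2\lesssim N$, which suffices.
If $\e>4$ and $d\ge3$, then $\|De\|_2\lesssim N$, and Sobolev's inequality gives $[|e|+r|De|]_{B_r}\lesssim r^{1-d/2}N\le N$.

Finally, let $\e>4$ and $d=2$, so that $\ell>4$. Write $w_0=\nabla^\perp\Psi$ with $\Psi(0)=0$, and take
$$
z=\nabla^\perp(\chi\Psi),\qquad\chi(x)=\chi_0(\log|x|/\log\ell).
$$
Here $\chi_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$.
The field $z$ is supported in $\overline{B_{\sqrt\ell}}$. By \eqref{w0},
$$
|z|\lesssim N,\qquad|Dz|\lesssim\frac{N\,1_{\{|x|>1\}}}{|x|\log\ell}+\frac N\ell .
$$
Therefore $\|e\|_\zeta\lesssim\|z\|_\zeta\lesssim N(\log\ell)^{-1/2}$.
This bounds $r[De]_{B_r}$ for all $r$, and $[e]_{B_r}$ for $r\ge\ell$.
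For $2\le r<\ell$, comparing the means of $e$ over circles gives
$$
[e]_{B_r}\lesssim[e]_{B_\ell}+(1+\log(\ell/r))^{1/2}\|De\|_2\lesssim N.\qedhere
$$
\end{proof}

We can now prove the uniform $L^\infty$ estimate. Put
$$
\rho(x,R,\e)=\min\{R,\ \delta(x)+\min\{\e,1\}\}.
$$

\begin{proposition}\label{local}
Let $x\in\Omega$ and $R>0$, and let $w$ be a $\zeta$-solution in $\Omega_R(x)$. Put
$$
E(r)=r^{-d/2}\big\||w|+\min\{\e,r\}|Dw|\big\|_{L^2(\Omega_r(x))}.
$$
Then $|w(x)|\lesssim E(R)$. Under {\rm(D)} also $\rho(x,R,\e)|Dw(x)|\lesssim E(R)$.
\end{proposition}

\begin{proof}
We first reduce to the case $R\lesssim1+\delta(x)$.
If $\Omega$ is bounded and $R>2$, then $w=0$ by \eqref{energy}.
If $\Omega$ is exterior and $R\ge64(1+|x|)$, then Lemma \ref{obstacle} in $B_{R/2}$ gives $E(1+|x|)\lesssim E(R)$.
Replacing $R$ by $1+|x|$ changes $\rho(x,R,\e)$ by a factor of at most $2$.

Next let $\rho=\rho(x,R,\e)$. We claim that $E(\rho)\lesssim E(R)$. Fix a small $c>0$.
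If $\delta(x)+\min\{\e,1\}\ge c\min\{R,1\}$, then $\rho\approx R$ and there is nothing to prove.
Otherwise $\rho=\delta(x)+\e$ and $R\lesssim1$. Let $z\in\partial\Omega$ be a point nearest to $x$. For some $R'\approx R$,
$$
\Omega_\rho(x)\subset Q_{2\rho}(z)\subset Q_{R'}(z)\subset\Omega_R(x),
$$
and the claim follows from Lemma \ref{large}.

If $\delta(x)\le\min\{\e,1\}$, then $\rho/2\le\min\{\e,1\}$, and we apply Lemma \ref{small} in $\Omega_{\rho/2}(x)$.
Otherwise $B_{\rho/2}(x)\subset\Omega$, and we apply Lemma \ref{interior} in that ball.
\end{proof}

\section{Approximated Green function}\label{S5}

When $f$ and $F$ are concentrated near a point $y$, the field $\cR_\zeta(f,F)$ approximates the Green function of the resolvent and its derivative in $y$.
The next proof is the duality argument of \cite[Lemma 5.2]{CD}, with Proposition \ref{local} as the estimate at the pole.

\begin{lemma}\label{off}
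Let $x,y\in\Omega$ with $|x-y|\ge\e$, and put $R=|x-y|/4$.
Let $B^x$ be the ball about $x$ of radius $\frac12\min\{R,\delta(x)\}$, and define $B^y$ likewise.
Let $f,F\in C_0^\infty(B^y)$ and $u=\cR_\zeta(f,F)$. If $F=0$, then
$$
|u|\lesssim\e^2R^{-d}\|f\|_1\quad\text{in }B^x.
$$
Under {\rm(D)}, for every $F$,
$$
|u|+\rho(x,R,\e)|Du|\lesssim\e^2R^{-d}\big(\|f\|_1+\rho(y,R,\e)^{-1}\|F\|_1\big)\quad\text{in }B^x .
$$
\end{lemma}

\begin{proof}
Put $I=\int_{\Omega_R(x)}(|u|^2+\e^2|Du|^2)$ and
$$
v=\cR_\zeta^*\big(\bar u\,1_{\Omega_R(x)},\ -\e^2D\bar u\,1_{\Omega_R(x)}\big).
$$
By \eqref{energy}, $\|v\|_2+\e\|Dv\|_2\lesssim\e^2I^{1/2}$.
For $y'\in B^y$, the field $v$ is a $\zeta$-solution of the adjoint system in $\Omega_R(y')$, and $\rho(y',R,\e)\approx\rho(y,R,\e)$.
So Proposition \ref{local} gives
$$
|v|+\rho(y,R,\e)|Dv|\lesssim\e^2R^{-d/2}I^{1/2}\quad\text{in }B^y,
$$
where the gradient term is present only under (D).
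By \eqref{dual}, $I=\int(f\cdot v-F:Dv)$. Hence
$$
I^{1/2}\lesssim\e^2R^{-d/2}\big(\|f\|_1+\rho(y,R,\e)^{-1}\|F\|_1\big).
$$
Now apply Proposition \ref{local} to $u$ in $\Omega_{R/2}(x')$ for $x'\in B^x$.
\end{proof}

Near the diagonal we use the following smoothing estimate.

\begin{lemma}\label{on}
Let $t\le1$ or $\cL=\Delta$. For $f\in L^2(\Omega)^d$ and $m\ge0$, the field $u=A^mS(t)f$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and satisfies
$$
\|u\|_\infty\lesssim t^{-m-d/4}\|f\|_2.
$$
Its local H\"older norms are at most $C(t,m)\|f\|_2$. Under {\rm(D)}, $u\in C^1(\overline\Omega)$ and
$$
\rho(x,\sqrt t,\sqrt t)|Du(x)|\lesssim t^{-m-d/4}\|f\|_2 .
$$
\end{lemma}

\begin{proof}
Take $\zeta=1/t$, so that $\e=\sqrt t$. Put $\mu(R)=\e^2\min\{1,(R/\e)^{3/2}\}$.
We first show that if $g$ is supported in $\Omega_R(x)$ and $v=\cR_\zeta(g,0)$, then
\begin{equation}\label{piece}
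\big\||v|+\min\{\e,R\}|Dv|\big\|_{L^2(\Omega_R(x))}\lesssim\mu(R)\|g\|_2 .
\end{equation}
For $R\ge\e$ this follows from \eqref{energy}.
Let $R<\e$ and $1/s=1/2-3/(4d)$. The H\"older and Gagliardo--Nirenberg inequalities give
$$
\|v\|_{L^2(\Omega_R(x))}\lesssim R^{3/4}\|v\|_s\lesssim R^{3/4}\|v\|_2^{1/4}\|Dv\|_2^{3/4}\le R^{3/4}\e^{1/4}\|v\|_\zeta .
$$
Also $\|v\|_\zeta^2\lesssim\|g\|_2\|v\|_{L^2(\Omega_R(x))}$. So $\|v\|_\zeta\lesssim R^{3/4}\e^{1/4}\|g\|_2$, and \eqref{piece} follows.

Now let $g\in L^2$ be arbitrary and $v=\cR_\zeta(g,0)$. Let $r$ and $R$ run over $2^{\mathbb Z}\e$.
Split $g$ into its restrictions to $\Omega_r(x)$ and to the sets $\Omega_R(x)\setminus\Omega_{R/2}(x)$, $R>r$.
We estimate the mean of $|v|$ over $\Omega_{r/2}(x)$. For the innermost piece we use \eqref{piece}. For the others we use \eqref{piece} and Proposition \ref{local} in $\Omega_{R/4}(x')$, $x'\in\Omega_{r/2}(x)$.
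Letting $r\to0$, we get for almost every $x$
\begin{equation}\label{sum}
|v(x)|\lesssim\sum_R\mu(R)R^{-d/2}\|g\|_{L^2(\Omega_R(x))}.
\end{equation}
Let $2\le p<q\le\infty$ with $1/p-1/q=1/(2d)$. Young's inequality, applied to $|g|^2$, gives
$$
\|v\|_q\lesssim\sum_R\mu(R)R^{-1/2}\|g\|_p\lesssim t^{3/4}\|g\|_p.
$$
We pass from $L^2$ to $L^\infty$ in $d$ such steps. Since $u=(\zeta+A)^{-d}(\zeta+A)^dA^mS(t)f$, this gives
$$\|u\|_\infty\lesssim t^{3d/4}t^{-d-m}\|f\|_2.$$
The same bound with $m+1$ shows that $Au$ is bounded. The regularity statements then follow from Lemma \ref{small} with $\zeta=0$.

Assume (D), and let $g=(\zeta+A)u$, so that $v=u$ and $g\in L^2\cap L^\infty$.
We repeat the proof of \eqref{sum} for $Du$. The innermost piece contributes $O(r^{-1}\mu(r)\|g\|_\infty)$, which tends to zero.
Moreover $\rho(x,R,\e)\ge\min\{1,R/\e\}\rho(x,\e,\e)$. Hence
$$
\rho(x,\e,\e)|Du(x)|\lesssim\sum_{R\le\e}\frac\e R\mu(R)\|g\|_\infty+\sum_{R>\e}\e^2R^{-d/2}\|g\|_2\lesssim t^{-m-d/4}\|f\|_2.\qedhere
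$$
\end{proof}

\section{Proofs of main theorems}\label{S6}

\subsection{Construction and bounds}\label{S61}
Suppose that Assumption \ref{A1} and property (N) hold. We construct $\Gamma$ and prove \eqref{main1}. Under (D) we prove \eqref{main2} at the same time; without (D), take $i=j=0$ below.

\emph{Step 1: construction.}
Let $s\le1$ or $\cL=\Delta$. By Lemma \ref{on} and the Riesz representation theorem, there are $k^l_{x,s}\in L^2(\Omega)^d$ with
$$
(S(s)f)_l(x)=\int_\Omega k^l_{x,s}\cdot f,\qquad\|k^l_{x,s}\|_2\lesssim s^{-d/4}.
$$
They depend continuously on $x\in\overline\Omega$ in the $L^2$ norm.
Under (D), the functional $f\mapsto D(S(s)f)_l(x)$ has a representative $Dk^l_{x,s}$ of norm $\lesssim\rho(x,\sqrt s,\sqrt s)^{-1}s^{-d/4}$.
For $t>2s$ define
\begin{equation}\label{def}
\Gamma_{ln}(x,y,t)=\int_\Omega k^l_{x,s}\cdot S(t-2s)k^{*n}_{y,s}
=\big(S(t-s)k^{*n}_{y,s}\big)_l(x)=\big(S^*(t-s)k^l_{x,s}\big)_n(y).
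\end{equation}
This function is continuous, and it is smooth in $t$. The last expression shows that it is the kernel of $S(t)$, so it does not depend on $s$.
The middle expression shows that the columns of $\Gamma(\cdot,y,t)$ lie in the domain of $A$. So a pressure $\Pi$ exists.

Under (D), the derivatives $D_y^jD_x^i\Gamma$ are obtained by replacing $k$, $k^*$ with $Dk$, $Dk^*$ in the integral in \eqref{def}.
In particular, $D_x\Gamma(x,\cdot,t)$ is in $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$.

\emph{Step 2: $|x-y|\le\sqrt t$.}
Let $t\le1$ or $\cL=\Delta$, and take $s=t/4$ in \eqref{def}. The Cauchy--Schwarz inequality gives
$$
|D_y^jD_x^i\partial_t^m\Gamma|\lesssim t^{-m-d/2}\rho(x,\sqrt t,\sqrt t)^{-i}\rho(y,\sqrt t,\sqrt t)^{-j}.
$$
This is the required bound when $|x-y|\le\sqrt t$.

\emph{Step 3: $|x-y|>\sqrt t$.}
Again let $t\le1$ or $\cL=\Delta$. Let $\mathcal C$ consist of the rays $\arg\zeta=\pm\theta$, $|\zeta|\ge1/t$, and the arc $|\zeta|=1/t$, $|\arg\zeta|\le\theta$.
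For $f,F$ as in Lemma \ref{off},
$$
\partial_t^mS(t)(f+\dv F)=\frac1{2\pi \mathrm i}\int_{\mathcal C}\zeta^me^{\zeta t}\cR_\zeta(f,F)\,d\zeta,
$$
with convergence in $V$.
On $\mathcal C$ we have $\e\le\sqrt t$, so \eqref{range} holds and Lemma \ref{off} applies. With $R=|x-y|/4$,
$$
\rho(x,R,\e)\gtrsim(t|\zeta|)^{-1/2}\rho_x,\qquad\rho(y,R,\e)\gtrsim(t|\zeta|)^{-1/2}\rho_y .
$$
Since $\int_{\mathcal C}|\zeta|^{m-1}(t|\zeta|)e^{t\operatorname{Re}\zeta}|d\zeta|\lesssim t^{-m}$, we obtain
$$
\rho_x^i\,|D^i\partial_t^mS(t)(f+\dv F)|\lesssim t^{-m}|x-y|^{-d}\big(\|f\|_1+\rho_y^{-1}\|F\|_1\big)
$$
almost everywhere in $B^x$. By continuity it holds at $x$.
Letting $f$ or $F$ tend to a point mass at $y$ gives \eqref{main1} and \eqref{main2}.

\emph{Step 4: large times in bounded domains.}
If $\Omega$ is bounded, Poincar\'e's inequality gives $\|S(t)f\|_2\le e^{-ct}\|f\|_2$.
For $t\ge1$ take $s=1/4$ in \eqref{def}. Then $|D_y^jD_x^i\partial_t^m\Gamma|\lesssim e^{-ct/2}$.
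This gives the bounds for $t\ge1$, together with the exponential factor.

\subsection{Proof of Theorem \ref{M1}}
Section \ref{S61} shows that (i) implies (iii), and (iii) clearly implies (ii).

Assume (ii). Letting $t\to0$, we see that every $f\in L^2$ with compact support satisfies
\begin{equation}\label{Pkernel}
|Pf(x)|\lesssim\int_\Omega|x-y|^{-d}|f(y)|\,dy\quad\text{for a.e. }x\notin\operatorname{supp}f.
\end{equation}
Let $h$ be Neumann-harmonic with mean zero in a boundary cell $Q_r$.
Let $\chi$ be a cutoff for the cylinder defining $Q_r$, with $\chi=1$ on $Q_{3r/4}$ and $|\nabla\chi|\lesssim1/r$. Then $\int\nabla\chi\cdot\nabla h=0$.
The set $O=Q_r\setminus\overline{Q_{2r/3}}$ is a John domain with a uniform constant. By \cite{ADM}, there is $g\in W^{1,2}_0(O)^d$ with
$$
\dv g=\nabla\chi\cdot\nabla h,\qquad\|g\|_2\lesssim\|\nabla h\|_{L^2(Q_r)}.
$$
Put $f=h\nabla\chi+g$. For $\varphi\in W^{1,2}_{\rm loc}(\overline\Omega)$,
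$$
\int\nabla(\chi h)\cdot\nabla\varphi=\int h\nabla\chi\cdot\nabla\varphi-\int\varphi\,\nabla\chi\cdot\nabla h=\int f\cdot\nabla\varphi .
$$
Hence $Pf=f-\nabla(\chi h)$, and so $\nabla h=-Pf$ in $Q_{r/2}$.
By \eqref{Pkernel} and Poincar\'e's inequality, $|\nabla h|\lesssim r^{-d}\|f\|_1\lesssim[\nabla h]_{Q_r}$ in $Q_{r/2}$. This is (i). \qed

\subsection{Proof of Theorem \ref{M2}}
We proved \eqref{main2} in Section \ref{S61}.
Note that $\rho_x,\rho_y\ge\tau$. Moving $x$ or $y$ by at most $\sqrt t$ changes $|x-y|+\sqrt t$ by a factor of at most $2$.

If $\delta(y)<\tau$, integrate \eqref{main2} with $j=1$ along the segment from $y$ to a nearest boundary point. For every $y$ we then have
$$
|D_x^i\Gamma(x,y,t)|\lesssim\tau^{-i}\min\{1,\delta(y)/\tau\}(|x-y|+\sqrt t)^{-d},\qquad i=0,1.
$$
If $\delta(x)<\tau$, integrate the case $i=1$ in $x$ in the same way. This gives \eqref{main3}.

For $t\le1$, apply Lemma \ref{small} to the columns of $\Gamma(\cdot,y,t)$, with $\zeta=0$, $f=-\partial_t\Gamma$ and $r=\sqrt t$. By \eqref{main2},
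$$
\operatorname*{osc}_{\Omega_{c\sqrt t}(x)}\Pi(\cdot,y,t)\lesssim t^{-1/2}(|x-y|+\sqrt t)^{-d}.
$$
Join $x$ to $x'$ by a path of length $\lesssim|x-x'|$. If the constant $c$ in the theorem is small, then $|\cdot-y|+\sqrt t$ stays comparable to $|x-y|+\sqrt t$ along the path.
Covering the path by $O(1+|x-x'|/\sqrt t)$ such balls gives \eqref{main4}. \qed

\section{Decay of Stokes and Navier--Stokes flows}\label{S7}

\subsection{Proof of Corollary \ref{C1}}
The first estimate follows from \eqref{main1} and Young's inequality.
For $F\in L^2$ we have $S(t)\dv F(x)=-\int D_y\Gamma(x,y,t)F(y)\,dy$.
So the other two estimates follow from
\begin{equation}\label{L1}
\sup_x\int_\Omega|D_y\Gamma(x,y,t)|\,dy\lesssim t^{-1/2}
\end{equation}
and the same bound with $x$ and $y$ interchanged.

To prove \eqref{L1}, use $\rho_y^{-1}\le(|x-y|+\sqrt t)^{-1}+(\delta(y)+\tau)^{-1}$ in \eqref{main2}. The first term contributes $O(t^{-1/2})$.
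For the second, let $R=2^k\sqrt t$ with $k\ge0$. Then
$$
\int_{\Omega_R(x)}(\delta(y)+\tau)^{-1}dy\lesssim(1+k)R^{d-1}.
$$
For $t\le1$ this follows from \eqref{strip}. For $t>1$ it follows from $1+\delta(y)\approx1+|y|$ and $d\ge2$.
Multiply by $R^{-d}$ and sum over $k$. \qed

\subsection{Proof of Corollary \ref{C2}}
Put $\varpi(x,t)=1+|x|+\sqrt t$. Fix $(x,t)$ and let $\Lambda=\varpi(x,t)$. We claim that
\begin{equation}\label{bilinear}
\int_0^t\!\int_\Omega|D_y\Gamma(x,y,t-s)|\,\varpi(y,s)^{-2d}\,dy\,ds\lesssim\Lambda^{-d}.
\end{equation}
By \eqref{L1}, the region $\varpi(y,s)\ge\Lambda/4$ contributes $O(\sqrt t\,\Lambda^{-2d})$.
In the remaining region, $|x-y|+\sqrt{t-s}\ge\Lambda-\varpi(y,s)\ge3\Lambda/4$. There \eqref{main2} gives
$$
|D_y\Gamma(x,y,t-s)|\lesssim\Lambda^{-d}\big(\delta(y)+\min\{\sqrt{t-s},1\}\big)^{-1}.
$$
The integral of this bound against $\varpi(y,s)^{-2d}\,dy$ is $O(\Lambda^{-d}(t-s)^{-1/2})$ for $t-s\le1$. It is $O(\Lambda^{-d}(1+\sqrt s)^{-d-1})$ for $t-s>1$.
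Both are integrable in $s$, uniformly in $t$, because $d\ge2$. This proves \eqref{bilinear}.

Next we show that $|S(t)u_0(x)|\lesssim M_0\Lambda^{-d}$. Let $Y=\{y\in\Omega:1+|y|<\Lambda/4\}$.

Let $t\ge1$. On $Y$ we have $|\Gamma(x,y,t)|\lesssim\Lambda^{-d}$, and $\|u_0\|_1\lesssim M_0$.
Off $Y$ we have $|u_0(y)|\lesssim M_0\Lambda^{-d}(1+|x-y|)^{-1}$, and this is integrable against $(1+|x-y|)^{-d}$.

Let $t<1$. We write
$$S(t)u_0=u_0+\int_0^tS(s)\dv(Du_0)\,ds.$$
On $Y$ we have $|D_y\Gamma(x,y,s)|\lesssim s^{-1/2}\Lambda^{-d}$, and $\|Du_0\|_1\lesssim M_0$.
Off $Y$ we use $|Du_0|\lesssim M_0\Lambda^{-d}$ and \eqref{L1}.

Thus, for the norm $\|\varpi^du\|_{L^\infty(\Omega\times(0,\infty))}$, the linear term in \eqref{NS} is $O(M_0)$ and the bilinear term is bounded.
For small $M_0$ the contraction principle gives the solution. \qed

\appendix
\section{$L^\infty$-estimates}

We use two known results on the stationary system.

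\begin{proposition}\label{W1q}
Under Assumption \ref{A1} there is $q>d$ with the following property.
Let $O$ be $\Omega\cap B_4$ or a ball of radius $1$, and let $2\le s\le q$.
If $(v,\pi)\in W^{1,2}_0(O)^d\times L^2(O)$ solves $-\cL v+\nabla\pi=\dv F$, $\dv v=g$, with $F,g\in L^s(O)$, then
$$
\|Dv\|_{L^s(O)}+\|\pi-(\pi)_O\|_{L^s(O)}\lesssim\|F\|_{L^s(O)}+\|g\|_{L^s(O)}.
$$
\end{proposition}

See \cite[Lemma 4.4]{CD} for case (a), \cite{BS,MW} for case (b), and \cite{CL,DK} for case (c). Exponents between $2$ and $q$ follow by interpolation.

\begin{proposition}[{\cite[Lemma A.2]{CD}}]\label{CDlem}
Assume {\rm(D)}, and let $x\in\Omega$ and $r\le1$.
Let $(v,\pi)\in W^{1,2}\times L^2$ solve $-\cL v+\nabla\pi=g\in L^\infty$ and $\dv v=0$ in $\Omega_r(x)$, with $v=0$ on $\partial\Omega\cap B_r(x)$.
Then $Dv$ and $\pi$ are continuous on $\overline{\Omega_{r/2}(x)}$, and there
$$
|Dv|+|\pi|\lesssim[r^{-1}|v|+|Dv|+|\pi|]_{\Omega_r(x)}+r\|g\|_{L^\infty(\Omega_r(x))}.
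$$
The same holds in a ball without boundary condition \cite[Lemma A.1]{CD}.
\end{proposition}

\begin{lemma}\label{small}
Suppose that Assumption \ref{A1} holds. Let $x\in\Omega$, $r\le1$, and $\zeta\in\mathbb C$ with $|\zeta|r^2\le1$.
Let $(w,p)\in W^{1,2}\times L^2$ solve $\zeta w-\cL w+\nabla p=f\in L^\infty$ and $\dv w=0$ in $\Omega_r(x)$, with $w=0$ on $\partial\Omega\cap B_r(x)$. Put
$$
N=[|w|+r|Dw|]_{\Omega_r(x)}+r^2\|f\|_{L^\infty(\Omega_r(x))}.
$$
Then, for $y,y'\in\Omega_{r/2}(x)$,
$$
|w(y)|\lesssim N,\qquad|w(y)-w(y')|\lesssim(|y-y'|/r)^{1-d/q}N .$$
Under {\rm(D)}, $w\in C^1(\overline{\Omega_{r/2}(x)})$ and $r|Dw|\lesssim N$ there. Moreover $r\operatorname{osc}_{\Omega_{cr}(x)}p\lesssim N$ for some $c>0$.
The same holds in a ball without boundary condition.
\end{lemma}

\begin{proof}
For a small $c>0$, each set $\Omega_{cr}(y)$ with $y\in\Omega_{r/2}(x)$ lies in a cell $Q_{\rho/2}$ such that $Q_{2\rho}\subset\Omega_r(x)$ and $\rho\approx r$. So it is enough to prove the estimates in $Q_{\rho/2}$.

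Normalize $p$ to have mean zero in $Q_{2\rho}$, and put
$$
W_s(\rho')=[|w|+r|Dw|+r|p|]_{s,Q_{\rho'}}.
$$
By \eqref{Necas}, $W_2(2\rho)\lesssim N$.
Let $\rho\le\rho''<\rho'\le2\rho$ with $\rho'-\rho''\approx r$. Let $2\le s<s_1\le q$ with $1/s_1\ge1/s-1/d$, and suppose that $W_s(\rho')<\infty$.

Take a cutoff $\chi$ for $Q_{\rho'}$ that equals $1$ on $Q_{\rho''}$.
Let $O=\Omega\cap B_4$ for a boundary cell, and let $O$ be the concentric unit ball for an interior cell. In $O$ we have
$$
-\cL(\chi w)+\nabla(\chi p)=f_1-\dv\big(a(w\otimes\nabla\chi)\big),\qquad\dv(\chi w)=w\cdot\nabla\chi,
$$
where $f_1=\chi(f-\zeta w)-(aDw)\nabla\chi+p\nabla\chi$.
Using the Newtonian potential, we write $f_1=\dv F_1$ with
$$\|F_1\|_{L^{s_1}}\lesssim r^{1+d/s_1-d/s}\|f_1\|_{L^s}.$$
Sobolev's inequality gives $[w]_{s_1,Q_{\rho'}}\lesssim W_s(\rho')$, and clearly $r|(\chi p)_O|\lesssim W_s(\rho')$.
So Proposition \ref{W1q} yields
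$$
W_{s_1}(\rho'')\lesssim W_s(\rho')+N.
$$
After finitely many steps we reach $W_q(\rho)\lesssim N$. Morrey's inequality then gives the bounds for $w$.
Under (D), apply Proposition \ref{CDlem} with $g=f-\zeta w$ in small balls centered in $Q_{\rho/2}$.
\end{proof}

\end{document}
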